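# A short proof of the dynamical moderate deviation principle for the Curie–Weiss model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet and Kraaij proved path-space moderate deviation principles for the Curie–Weiss magnetization using nonlinear semigroups and viscosity solutions. We give a short, self-contained proof of their theorem in full generality. It uses one family of exponential martingales. The upper bound is a finite union bound, and the lower bound is the expectation of one inequality between three of the martingales. No theorem of large deviation theory is used.

## 1. The theorem and earlier proofs

Let $U$ be a continuously differentiable potential. The magnetization $m_n(t)$ is the Markov chain on $\{-1,-1+\frac2n,\dots,1\}$ that jumps from $y$ to $y\pm\frac2n$ at rate $\frac n2(1\mp y)e^{\pm U'(y)}$. Put
$$G_1(y)=\cosh U'(y)-y\sinh U'(y),\qquad G_2(y)=\sinh U'(y)-y\cosh U'(y).$$
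Fix a zero $m$ of $G_2$, an integer $k\ge0$, and positive numbers $b_n\to\infty$ such that $r_n:=nb_n^{-2k-2}\to\infty$. We study
$$X_n(t)=b_n\big(m_n(b_n^{2k}t)-m\big)$$
in two cases, each with a drift $F$ and a variance $a$.

**(A)** $U'$ is $2k+1$ times continuously differentiable, $G_2^{(l)}(m)=0$ for $l\le 2k$, and $G_2^{(2k+1)}(m)\le0$ if $k>0$. Here
$$F(x)=\frac{2G_2^{(2k+1)}(m)}{(2k+1)!}\,x^{2k+1},\qquad a=4G_1(m).$$

**(B)** $k=1$, $m=0$ and $U(y)=\frac12\beta_ny^2$, where $\beta_n=1+\kappa b_n^{-2}$ and $\kappa\in\mathbb R$. Here
$$F(x)=2\kappa x-\tfrac23x^3,\qquad a=4.$$

Let $D$ be the space of càdlàg paths $[0,\infty)\to\mathbb R$. For $\gamma\in D$ put
$$S(\gamma)=\frac1{2a}\int_0^\infty\big(\dot\gamma(t)-F(\gamma(t))\big)^2dt$$
if $\gamma$ is locally absolutely continuous, and $S(\gamma)=\infty$ otherwise. As in [CK], a large deviation principle (LDP) always has a good rate function, that is, one with compact sublevel sets.

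**Theorem 1** (Collet–Kraaij). *Assume (A) or (B), and suppose that $X_n(0)$ satisfies the LDP on $\mathbb R$ with speed $r_n$ and rate function $I_0$. Then $X_n$ satisfies the LDP on the Skorokhod space $D$ with speed $r_n$ and good rate function $I(\gamma)=I_0(\gamma(0))+S(\gamma)$. That is, for closed $C$ and open $O$,*
$$\limsup_n\frac1{r_n}\log \mathbb P(X_n\in C)\le-\inf_CI,\qquad \liminf_n\frac1{r_n}\log \mathbb P(X_n\in O)\ge-\inf_OI .$$

Case (A) is the general Theorem 3.7 of [CK]. With $U(y)=\beta y^2/2$ it gives their subcritical, critical and supercritical Theorems 2.3–2.5. Case (B) with $\kappa\ge0$ is their Theorem 2.7. So Theorem 1 contains all the moderate deviation principles of [CK]. Their companion central limit theorems are separate statements and are not treated here.

### Earlier proofs

The proof in [CK] is the only one I know of the full statement. It establishes a comparison principle for viscosity solutions of a Hamilton–Jacobi equation, together with exponential compact containment. It then invokes the semigroup convergence and control representation theorems of Feng and Kurtz [FK, Theorems 7.18 and 8.27, Corollary 8.28]. Kraaij [Kr] later gave a new proof of the abstract Feng–Kurtz theorem, still through viscosity solutions.

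More probabilistic proofs exist for density-dependent chains in any dimension. They treat the linear scaling $k=0$, with a deterministic start and a finite horizon. Xue [X] uses exponential martingales, a generalized Girsanov theorem and laws of large numbers for the tilted chain. Pardoux [Pa] transfers a moderate deviation principle for the driving noise through a continuous map.

One could also approach Theorem 1 through the martingale theorems of Puhalskii [Pu] or Dembo [D], followed by localization and contraction. That route takes a path-space LDP as its input.

### What is new

The contribution is the proof. Its only tools are the exponential martingale of a finite Markov chain, the maximal inequality, optional stopping, Gronwall's lemma and the Riesz representation theorem in $L^2$.

The main saving is Lemma 5. This one deterministic lemma yields both the goodness of $I$ and the upper bound for all closed sets. It handles the unbounded drift, the random start and the infinite horizon together. No separate exponential tightness theorem, minimax lemma, contraction principle or projective limit is needed.

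The ingredients have classical origins. Exponential martingales with step-function integrands go back to Wentzell and Freidlin [FW, Chapter 5]. Covering a *compact* set by finitely many Chebyshev bounds is the standard argument for upper bounds; see de Acosta [dA]. Controlling one exponential tilt by neighbouring tilts is the idea behind Gärtner's lower bound [G]. Identifying a quadratic action by the Riesz theorem is also standard; see for instance [X].

## 2. What is needed from the model

For a continuous-time Markov chain $X_n$ on a finite set $\Sigma_n\subset\mathbb R$ with jump rates $q_n(x,x')$, define
$$H_n(x,p)=\frac1{r_n}\sum_{x'\ne x}q_n(x,x')\big(e^{r_np(x'-x)}-1\big).$$

**Theorem 2.** *Let $r_n\to\infty$ and $a>0$. Let $F:\mathbb R\to\mathbb R$ be continuous with $F(0)=0$, and suppose that for some $K\ge0$*
$$F(x)-F(x')\le K(x-x')\qquad\text{whenever }x>x'. \tag{1}$$
*Suppose that for every $p\in\mathbb R$ and $R>0$,*
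$$\sup_{x\in\Sigma_n,\ |x|\le R}\Big|H_n(x,p)-pF(x)-\frac a2p^2\Big|\longrightarrow0. \tag{2}$$
*If $X_n(0)$ satisfies the LDP with speed $r_n$ and rate function $I_0$, then the conclusion of Theorem 1 holds.*

**Proof of Theorem 1 from Theorem 2.** Put $\alpha_n=b_n^{-2k-1}$ and $y=m+x/b_n$. The chain $X_n$ jumps from $x$ to $x\pm2\alpha_n/r_n$ at rate $\frac12r_n\alpha_n^{-2}\big(G_1(y)\pm G_2(y)\big)$. Hence
$$H_n(x,p)=\frac{G_2(y)}{\alpha_n}\cdot\frac{\sinh(2\alpha_np)}{\alpha_n}+G_1(y)\,\frac{\cosh(2\alpha_np)-1}{\alpha_n^2}.$$
Since $\alpha_n\to0$, condition (2) holds if $2G_2(y)/\alpha_n\to F(x)$ and $4G_1(y)\to a$ uniformly for bounded $x$.

In case (A) this is Taylor's theorem. The drift $F$ is linear or nonincreasing, so (1) holds. Also $G_2(m)=0$ gives $m=\tanh U'(m)\in(-1,1)$, so $a=4(1-m^2)\cosh U'(m)>0$.

In case (B) we have, uniformly in $n$,
$$G_1(y)=1+O(y^2),\qquad G_2(y)=(\beta_n-1)y+\big(\tfrac16\beta_n^3-\tfrac12\beta_n^2\big)y^3+O(|y|^5).$$
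This gives both limits, and (1) holds with $K=2|\kappa|$. ∎

The rest of the paper proves Theorem 2. Write $\|\phi\|_t=\sup_{s\le t}|\phi(s)|$. We give $D$ the topology of locally uniform convergence, which is metrizable, and prove the two bounds for all measurable sets that are closed, respectively open, in it. Here measurable means Borel for the Skorokhod topology. The Skorokhod topology is coarser, so both bounds and the compactness of sublevel sets carry over to it.

## 3. Two tools

Define the *noise* of a path $\phi\in D$ and its exit times by
$$w^\phi(t)=\phi(t)-\phi(0)-\int_0^tF(\phi(s))\,ds,\qquad \tau_R(\phi)=\inf\{t:|\phi(t)|>R\}.$$
The path $\phi$ is locally absolutely continuous exactly when $w^\phi$ is, and then $S(\phi)=\frac1{2a}\int_0^\infty(\dot w^\phi)^2$. The first tool says that the noise controls the path.

**Lemma 3.** *For all $\phi,\psi\in D$ and $t\ge0$,*
$$\|\phi-\psi\|_t\le e^{Kt}\big(|\phi(0)-\psi(0)|+2\|w^\phi-w^\psi\|_t\big).$$

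*Proof.* Put $d=\phi-\psi$, $v=w^\phi-w^\psi$ and $B=|d(0)|+2\|v\|_t$. By Gronwall's lemma it suffices to show that $|d(s)|\le B+K\int_0^s|d|$ for $s\le t$. By symmetry we may assume $d(s)>0$. Let $A=\{0\}\cup\{u\le s:d(u)\le0\}$. For $u\in A$,
$$d(s)=d(u)+v(s)-v(u)+\int_u^s\big(F(\phi)-F(\psi)\big)\le B+\int_u^s\big(F(\phi)-F(\psi)\big).$$
Let $u$ tend to $\sup A$ within $A$. On $(\sup A,s]$ we have $d>0$, so there the integrand is at most $Kd$ by (1). ∎

The second tool is the exponential martingale. A *step function* is a function $h=\sum_{i=1}^Np_i\mathbf 1_{(t_{i-1},t_i]}$ with $0=t_0<\dots<t_N<\infty$. It is *rational* if all $p_i$ and $t_i$ are rational. The integral $\int_0^th\,d\phi$ means the finite sum $\sum_ip_i\big(\phi(t_i\wedge t)-\phi(t_{i-1}\wedge t)\big)$. Put
$$L_t^h(\phi)=\int_0^th\,dw^\phi-\frac a2\int_0^th^2\,ds,$$
$$Z_t^h=\exp\Big\{r_n\Big(\int_0^th\,dX_n-\int_0^tH_n(X_n(s),h(s))\,ds\Big)\Big\}.$$

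From every initial state, $Z^h$ is a positive martingale with $Z_0^h=1$, for the right-continuous filtration of $X_n$. To see this, let $Q$ be the generator of $X_n$, let $f(x)=e^{r_npx}$, and let $V=r_nH_n(\cdot,p)$. Then $Qf=Vf$, so the Feynman–Kac formula for finite chains gives
$$\mathbb E_x\Big[f(X_n(t))\,e^{-\int_0^tV(X_n(s))ds}\Big]=\big(e^{t(Q-V)}f\big)(x)=f(x).$$
Now apply the Markov property on each interval where $h$ is constant.

The function $h$ takes finitely many values and has bounded support, and $H_n(x,0)=0$. Also $|X_n(s)|\le R$ for $s<\tau_R(X_n)$. So (2) gives
$$Z_t^h=\exp\big\{r_n\big(L_t^h(X_n)+o(1)\big)\big\}\qquad\text{for all } t\le\tau_R(X_n). \tag{3}$$
Here $|o(1)|$ is bounded by a deterministic null sequence that depends only on $h$ and $R$.

## 4. The upper bound and goodness of $I$

Fix $c\in[0,\infty)$ and write $I_0(J)=\inf_JI_0$. A *test* is a triple $(J,h,R)$, where $J\subseteq\mathbb R$ is a closed interval with rational or infinite endpoints, $h$ is a rational step function, and $R$ is a positive integer. There are countably many tests. A path $\phi$ *fails* the test if
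$$\phi(0)\in J\quad\text{and}\quad I_0(J)+L_t^h(\phi)>c\ \text{ for some finite } t\le\tau_R(\phi).$$
Otherwise it *passes*.

**Lemma 4.** *For each test, $\limsup_n r_n^{-1}\log\mathbb P(X_n\text{ fails})\le-c$.*

*Proof.* By hypothesis, $\limsup_nr_n^{-1}\log\mathbb P(X_n(0)\in J)\le-I_0(J)$. This suffices if $I_0(J)>c$. Otherwise, (3) and the maximal inequality $\mathbb P_x(\sup_tZ^h_t\ge z)\le1/z$ give
$$\mathbb P(X_n\text{ fails})\le\mathbb P(X_n(0)\in J)\,e^{-r_n(c-I_0(J)+o(1))},$$
and the claim follows. ∎

**Lemma 5.** *Let $\phi_1,\phi_2,\ldots\in D$, and suppose that each test is passed by $\phi_j$ for all large $j$. Then a subsequence converges locally uniformly to a path $\gamma$ with $I(\gamma)\le c$.*

*Proof.* Write $w_j=w^{\phi_j}$. Fix rationals $s\ge0$ and $p,\ell>0$, and a positive integer $R$. The two tests $(\mathbb R,\pm p\mathbf 1_{(s,s+\ell]},R)$ show that, for large $j$,
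$$|w_j(t)-w_j(s)|\le\frac cp+\frac{ap\ell}2\qquad\text{whenever } s\le t\le(s+\ell)\wedge\tau_R(\phi_j). \tag{4}$$

*Step 1: boundedness.* Since $I_0$ is good, there is an integer $M$ with $\{I_0\le c+1\}\subset(-M,M)$. The tests with $J=[M,\infty)$ and $J=(-\infty,-M]$, taken at $t=0$, give $|\phi_j(0)|<M$ for large $j$.

Let $T$ be a positive integer, and choose an integer $R>e^{KT}(M+2c+aT)$. Put $T_j=T\wedge\tau_R(\phi_j)$. By (4) with $s=0$, $p=1$ and $\ell=T$, we have $\|w_j\|_{T_j}\le c+aT/2$ for large $j$. Lemma 3 with $\psi=0$, whose noise is zero, then gives $|\phi_j(T_j)|<R$. But right continuity gives $|\phi_j(\tau_R)|\ge R$ whenever $\tau_R=\tau_R(\phi_j)$ is finite. Hence, for large $j$,
$$\tau_R(\phi_j)>T\qquad\text{and}\qquad\|w_j\|_T\le c+aT/2. \tag{5}$$

*Step 2: convergence.* By Step 1 and a diagonal argument, pass to a subsequence along which $\phi_j(0)$ converges and $w_j(s)$ converges for every rational $s\ge0$. Take $T$ and $R$ as in (5), and a positive integer $p$. Apply (4) with $\ell=p^{-2}$ at the finitely many points $s\in p^{-2}\mathbb Z\cap[0,T)$. This gives
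$$\limsup_{i,j\to\infty}\|w_i-w_j\|_T\le\frac{2c+a}p .$$
Since $p$ is arbitrary, $(w_j)$ is uniformly Cauchy on each $[0,T]$. By Lemma 3, so is $(\phi_j)$. Thus $\phi_j\to\gamma\in D$ locally uniformly. Since $F$ is continuous, $w_j\to w^\gamma$ locally uniformly as well.

*Step 3: the cost of the limit.* Let $h$ be a rational step function that vanishes after the integer time $T$, and take $R$ as in (5). Let $J$ be a closed interval with rational endpoints and with $\gamma(0)$ in its interior. For large $j$, the test $(J,h,R)$ gives $I_0(J)+L_T^h(\phi_j)\le c$. Let $j\to\infty$, and then shrink $J$ to $\gamma(0)$. Lower semicontinuity of $I_0$ gives
$$I_0(\gamma(0))+\int_0^\infty h\,dw^\gamma-\frac a2\|h\|_{L^2}^2\le c. \tag{6}$$
By right continuity of $w^\gamma$, this extends to all step functions.

Taking $h=0$ shows that $c':=c-I_0(\gamma(0))\ge0$. Replacing $h$ by $\lambda h$ in (6) and optimizing over $\lambda\in\mathbb R$ gives
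$$\Big(\int_0^\infty h\,dw^\gamma\Big)^2\le2ac'\,\|h\|_{L^2}^2 .$$
By the Riesz representation theorem there is $u\in L^2(0,\infty)$ with $\|u\|_{L^2}^2\le2ac'$ and $\int h\,dw^\gamma=\int hu\,ds$ for all step functions $h$. Taking $h=\mathbf 1_{(0,t]}$ gives $w^\gamma(t)=\int_0^tu\,ds$. Hence $S(\gamma)\le c'$, that is, $I(\gamma)\le c$. ∎

**Goodness.** The inequality $pv-\frac a2p^2\le\frac{v^2}{2a}$ gives $L_t^h(\phi)\le S(\phi)$. So a path with $I(\phi)\le c$ passes every test. By Lemma 5, the set $\{I\le c\}$ is compact.

**Upper bound.** Let $C$ be closed and measurable. If $\inf_CI=0$ there is nothing to prove, so take $0\le c<\inf_CI$. Enumerate the tests.

There is a $j$ such that every path in $C$ fails one of the first $j$ tests. Otherwise we could choose, for each $j$, a path $\phi_j\in C$ that passes the first $j$ tests. Lemma 5 would then give $\gamma\in C$ with $I(\gamma)\le c$, a contradiction.

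Lemma 4 and a union bound over these $j$ tests give
$$\limsup_n r_n^{-1}\log\mathbb P(X_n\in C)\le-c .$$
Now let $c\uparrow\inf_CI$. ∎

## 5. The lower bound

Let $O$ be open and measurable, and let $\gamma\in O$ satisfy $I(\gamma)<\infty$. Choose $T,\varepsilon>0$ with $\{\phi:\|\phi-\gamma\|_T<\varepsilon\}\subset O$. Put $\delta=\varepsilon e^{-KT}/6$ and $R=\|\gamma\|_T+\varepsilon$.

Let $g$ be a piecewise linear interpolation of $w^\gamma$ on $[0,T]$, on a grid so fine that $\|g-w^\gamma\|_T\le\delta$. Let $h=\sum_ip_i\mathbf 1_{(t_{i-1},t_i]}$ be the step function equal to $\dot g/a$ on $(0,T]$ and to zero afterwards. The Cauchy–Schwarz inequality on each grid interval gives $\frac a2\int_0^T h^2\le S(\gamma)$.

Fix $\eta\in(0,\delta)$, and start the chain at any state $x$ with $|x-\gamma(0)|<\delta$. Define
$$Y=w^{X_n}-g,\qquad \Gamma=\{\|Y\|_T\le\eta\},\qquad \sigma=T\wedge\inf\{t\le T:|Y(t)|>\eta\}.$$
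If $t\le T$ and $\|Y\|_t\le\eta$, then Lemma 3 gives $\|X_n-\gamma\|_t\le5\delta e^{KT}<\varepsilon$. Taking $t=T$ shows that $X_n\in O$ on $\Gamma$. Taking $t<\sigma$ shows that $\sigma\le\tau_R(X_n)$, so (3) applies at time $\sigma$.

*On $\Gamma$* we have $\sigma=T$. With $C_h=2\sum_i|p_i|$,
$$L_\sigma^h(X_n)=\frac a2\int_0^Th^2\,ds+\int_0^Th\,dY\le S(\gamma)+C_h\eta .$$

*Off $\Gamma$* we have $|Y(\sigma)|\ge\eta$ by right continuity. Put $\theta=\eta/(aT)$ and $h_\pm=h\pm\theta\mathbf 1_{(0,T]}$. Expanding the square gives
$$L_\sigma^{h_\pm}(X_n)=L_\sigma^h(X_n)\pm\theta Y(\sigma)-\frac a2\theta^2\sigma .$$
For one of the two signs, this is at least $L_\sigma^h(X_n)+\eta^2/(2aT)$.

By (3), the two cases combine into the pathwise inequality
$$Z_\sigma^h\le e^{r_n(S(\gamma)+C_h\eta+o(1))}\,\mathbf 1_\Gamma+e^{-r_n(\eta^2/(2aT)+o(1))}\big(Z_\sigma^{h_+}+Z_\sigma^{h_-}\big),$$
where the $o(1)$ terms are deterministic and independent of $x$.

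Take expectations. By optional stopping, each of the three martingales has mean $1$ at the bounded stopping time $\sigma$. So the left side has mean $1$, while the last term has mean at most $\frac12$ for large $n$. Therefore, uniformly over states $x$ with $|x-\gamma(0)|<\delta$,
$$\mathbb P_x(X_n\in O)\ge\mathbb P_x(\Gamma)\ge\tfrac12\,e^{-r_n(S(\gamma)+C_h\eta+o(1))}.$$
Average over the initial state, and use the assumed lower bound for $\mathbb P(|X_n(0)-\gamma(0)|<\delta)$. This gives
$$\liminf_nr_n^{-1}\log\mathbb P(X_n\in O)\ge-I_0(\gamma(0))-S(\gamma)-C_h\eta .$$
Since $h$ does not depend on $\eta$, we may let $\eta\downarrow0$ and then optimize over $\gamma\in O$. This proves Theorem 2, and with it Theorem 1. ∎
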